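\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{A logarithmic gain in Gordian adjacency for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gordian distance, unknotting number, torus knots, satellite braids, Lorenz braids}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\red}{\rightsquigarrow}

\begin{document}

\begin{abstract}
Feller proved that the torus knot $T(n,m)$ occurs in a minimal unknotting sequence of $T(a,b)$ whenever $n\leq a$ and $m\leq b$. For $2\leq n\leq a<b$, we reach the same conclusion whenever $m\leq\frac13\,b\log_n a$. So the ratio $m/b$, which was bounded in earlier constructions, can be arbitrarily large for every fixed $n$. The proof passes to an iterated cable, unties its companions one at a time, and uses a Lorenz braid to turn the clasps saved along the way into full twists.
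\end{abstract}

\maketitle

\section{Introduction}

Write $d_G(K_1,K_2)$ for the \emph{Gordian distance} of two knots, the least number of crossing changes that turn one into the other. The distance from $K$ to the unknot is the \emph{unknotting number} $u(K)$. For the positive torus knot $T(n,m)$, work of Kronheimer and Mrowka~\cite{KM} gives
\begin{equation}\label{eq:u}
u(T(n,m))=\frac{(n-1)(m-1)}{2}.
\end{equation}
No such formula is known for the distance between two torus knots. We are concerned with the pairs for which the difference of the unknotting numbers is the answer.

\begin{definition}[Feller~\cite{Feller}]
The notation $K_1\leq_GK_2$, read as `$K_1$ is \emph{Gordian adjacent} to $K_2$', means that $d_G(K_1,K_2)=u(K_2)-u(K_1)$.
\end{definition}

This relation is transitive. The main theorem of~\cite{Feller} says that, for coprime pairs $(n,m)$ and $(a,b)$,
\begin{equation}\label{eq:feller}
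T(n,m)\leq_GT(a,b)\qquad\text{if }n\leq a\text{ and }m\leq b.
\end{equation}
Let us order the parameters so that $n<m$ and $a<b$. Then the hypothesis $n\leq a$ is necessary, as Borodzik and Livingston showed~\cite{BL}. The hypothesis $m\leq b$ is not: giving up strands buys some additional twisting. The question is how much.

Feller found that $T(2,m)\leq_GT(3,b)$ holds exactly when $3m\leq4b+1$. Bell, Luo, Seaton and Serra~\cite{BLSS} added the families
\begin{gather*}
T(n,n^2k+1)\leq_GT(n+1,(n^2-1)k+1),\\
T(n,n^2k+n+1)\leq_GT(n+1,(n^2-1)k+n),
\end{gather*}
as well as $T(3,m)\leq_GT(4,b)$ for $8m\leq9b+5$ and $T(2,m)\leq_GT(4,b)$ for $2m\leq3b+3$. Feller and Park~\cite{FP} classified the pairs at distance one. To our knowledge, these are the strongest results proved so far. No chain of them reaches $m\geq2b$, because the number $m-\lceil m/n\rceil$ rises by at most one along such a chain. We show that there is no bound on $m/b$ at all.

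\begin{theorem}\label{thm:log}
Suppose that $\gcd(n,m)=\gcd(a,b)=1$ and $2\leq n\leq a<b$. If
\[
1\leq m\leq b\cdot\max\left\{1,\tfrac13\log_na\right\},
\]
then $T(n,m)\leq_GT(a,b)$.
\end{theorem}

Theorem~\ref{thm:log} is deduced from a sharper statement, which for large $b$ improves on~\eqref{eq:feller} as soon as $a\geq2n$.

\begin{theorem}\label{thm:precise}
Suppose that $\gcd(n,m)=\gcd(a,b)=1$ and $2\leq n\leq a<b$. Put $r=\lceil\log_2n\rceil$ and $j=\lfloor\log_2(a/n)\rfloor$. If
\[
1\leq m\leq\left(1+\frac{j}{2r}\right)b-5n,
\]
then $T(n,m)\leq_GT(a,b)$. For $j\geq4$ the term $5n$ may be omitted.
\end{theorem}

The proof has two parts. In the first, crossing changes turn $T(a,b)$ into a satellite of a $j$-fold iterated $2$-cable, with an $n$-braid as its pattern. We untie the $j$ companions in turn. Each time, about $b/2n$ clasps between two halves of the pattern can be saved, while the rest of the twisting survives for the next round. In the second part, we trade $r$ such clasps for a full twist on all $n$ strands. This is possible when the pattern is the Lorenz braid of a cyclic binary word whose subwords of length $r$ are distinct.

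Several ingredients come from elsewhere. Deleting squares from braid words is the method of~\cite{BLSS}; see also Baader~\cite{Baader10}. Cutting a link into parallel pieces and reassembling them in series is in the spirit of Baader's cobordisms~\cite{Baader12}. Lorenz braids are due to Birman and Williams~\cite{BW}, and the cyclic words to Yoeli~\cite{Yoeli}.

\begin{remark}
We do not claim that the logarithm is the true order of growth. For fixed $n$ and $a$, the Levine-Tristram signatures give only $m\leq\frac an\,b+O(1)$; see~\cite[Section~5]{Feller}.
\end{remark}

Section~\ref{sec:braids} sets up the bookkeeping for crossing changes and proves a first extension of~\eqref{eq:feller}. The companions are untied in Section~\ref{sec:untie}. Section~\ref{sec:lorenz} treats Lorenz braids and completes the proofs of both theorems. In Section~\ref{sec:asymptotics} we compare the outcome with earlier asymptotic bounds, and we also improve these when $a$ is close to $n$.

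\section{Crossing changes in braids and first adjacencies}\label{sec:braids}

We view the braid group $B_n$ as the fundamental group of the space of $n$ unordered points in $\C$, based at the contractible set of real configurations. Words are read from left to right, and $\sigma_i$ is the counterclockwise half twist. A loop with another base point defines a braid up to conjugacy, which we denote by $\sim$. Put
\[
\delta_n=\sigma_1\cdots\sigma_{n-1}\quad\text{and}\quad F_n=\delta_n^n.
\]
Thus $\delta_n^m$ closes to $T(n,m)$, and $F_n$ is the central full twist. For $k\leq n$, the group $B_k$ sits in $B_n$ on the first $k$ strands. The symbol $\oplus$ places braids side by side. A \emph{knot braid} is a braid whose closure is a knot.

We use three transitive relations.
\begin{itemize}
\item For $\beta,\gamma\in B_n$, write $\beta\succeq\gamma$ if $\beta\gamma^{-1}$ is a possibly empty product of conjugates of $\sigma_1^2$. Such inequalities can be multiplied, and inversion reverses them.
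\item Write $\beta\gtrsim\gamma$ if $\beta\succeq\gamma'$ for some $\gamma'\sim\gamma$. This relation is reversed by inversion and preserved by multiplication with powers of $F_n$.
\item Let $\slk(\beta)$ be the exponent sum of $\beta$ minus its number of strands. For knot braids $\beta$ and $\gamma$, possibly on different numbers of strands, write $\beta\red\gamma$ if their closures satisfy $2d_G(\widehat\beta,\widehat\gamma)\leq\slk(\beta)-\slk(\gamma)$.
\end{itemize}
Removing a conjugate of $\sigma_1^2$ is one crossing change, and it lowers $\slk$ by two. For knot braids, $\beta\gtrsim\gamma$ therefore implies $\beta\red\gamma$. Moreover $\slk(\delta_n^m)=2u(T(n,m))-1$ by~\eqref{eq:u}. Together with the triangle inequality, this gives
\begin{equation}\label{eq:criterion}
\delta_a^b\red\delta_n^m\quad\Longrightarrow\quad T(n,m)\leq_GT(a,b).
\end{equation}
In particular, we never need the unknotting numbers of intermediate knots.

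The following facts are standard. The second is a special case of a theorem of Geck and Pfeiffer~\cite{GP}; compare also~\cite[Section~3]{BLSS}.

\begin{lemma}\label{lem:positive}
Let $\beta\in B_n$.
\begin{enumerate}[(i)]
\item If $\beta$ is positive and pure, then $\beta\succeq1$.
\item If $\beta$ is a positive knot braid, then $\beta\gtrsim\delta_n$.
\item If $\beta$ is pure, then $F_n^c\succeq\beta$ for all large $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a positive word is not reduced in the symmetric group, then braid relations transform it into a word containing some $\sigma_i^2$. Two reduced words for the same permutation are related by braid relations; see~\cite[Theorem~3.3.1]{BB} for both statements. By deleting squares, we see that a positive braid is $\succeq$ any reduced word for its permutation. This proves (i). It also shows that every positive braid in $B_k$ is $\succeq$ a positive word containing $\sigma_{k-1}$ at most once.

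For (ii), we show by downward induction on $k$ that $\beta\gtrsim\gamma\sigma_k\cdots\sigma_{n-1}$ for some positive $\gamma\in B_k$. The case $k=n$ is trivial, and the case $k=1$ is the claim. Given $\gamma\in B_k$ with $k\geq2$, we have $\gamma\succeq\alpha\sigma_{k-1}\alpha'$ with positive $\alpha,\alpha'\in B_{k-1}$. The letter $\sigma_{k-1}$ does occur, as the closure is connected. Since $\alpha'$ commutes with $\sigma_k\cdots\sigma_{n-1}$, conjugation leads to $\alpha'\alpha\sigma_{k-1}\cdots\sigma_{n-1}$.

Finally, (i) gives $F_n\succeq\sigma_1^{\pm2}$. Part (iii) follows because $F_n$ is central and the conjugates of $\sigma_1^2$ generate the pure braid group.
\end{proof}

As a first application we extend~\eqref{eq:feller}. The presentation of torus knots used in the proof is known; see the work on Coxeter links by Galashin and Lam~\cite{GL} and by Caprau, Gonz\'alez, Hogancamp and Mazin~\cite{CGHM}. The crossing change is the one behind the skein recurrence in~\cite{GL}.

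Let $J_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$, with $J_1=1$. These braids commute, and $F_k=J_1\cdots J_k$. For $\lambda\in\Z^{a-1}$, set
\[
C(\lambda)=\left(\prod_{i=1}^{a-1}(J_{i+1}J_i^{-1})^{\lambda_i}\right)\delta_a\in B_a.
\]

\begin{prop}\label{prop:lattice}
Let $2\leq n\leq a$.
\begin{enumerate}[(i)]
\item If $\lambda\in\Z_{\geq0}^{a-1}$ and $\mu\in\Z^{n-1}$ satisfy $\mu_i\leq\lambda_i$ for $1\leq i<n$, then $C(\lambda)\red C(\mu)$.
\item If $b$ is coprime to $a$, then $\delta_a^b\sim C(\lambda)$ for $\lambda_i=\lfloor b(a-i)/a\rfloor$.
\end{enumerate}
In particular, for coprime pairs of positive integers,
\begin{equation}\label{eq:linear}
T(n,m)\leq_GT(a,b)\qquad\text{if }\ m\left(1-\tfrac1n\right)\leq b\left(1-\tfrac1a\right).
\end{equation}
\end{prop}

\begin{proof}
Deleting the middle square from $J_{i+1}$ leaves $\delta_aJ_i\delta_a^{-1}$. If $X$ is a product of powers of the $J_k$, we get
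\[
XJ_{i+1}\delta_a\succeq X\delta_aJ_i\sim XJ_i\delta_a.
\]
So any entry of $\lambda$ can be lowered by one. Once $\lambda_{a-1}=0$, a positive Markov destabilization removes the last strand without changing the closure or $\slk$. This proves (i).

For (ii), take $a$ points, the $i$-th with modulus $i$ and argument $2\pi b(a-i)/a$. First rotate them all by $2\pi b/a$. Then, with arguments fixed, move the innermost point, whose argument is now $0$, out to modulus $a$, and move each other point inward by one. This is a loop along which the arguments stay distinct. Normalizing the moduli turns it into a rotation of the regular $a$-gon, so it represents $\delta_a^b$.

At the ends of both stages, connect the configuration to a real one by decreasing the arguments, taken in $[0,2\pi)$, to $0$. In the first stage the $i$-th point then makes $\lambda_{i-1}-\lambda_i$ turns along its circle, where $\lambda_0=b$ and $\lambda_a=0$. This is the braid $\prod_iJ_i^{\lambda_{i-1}-\lambda_i}$. In the second stage we may multiply all arguments by a small positive constant. The leftmost point then passes below all others, which is $\delta_a$.

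The hypothesis of~\eqref{eq:linear} gives $m(n-i)/n\leq b(a-i)/a$ for $1\leq i<n$, because $\frac{n-i}{n-1}\leq\frac{a-i}{a-1}$. Now apply (i), (ii) and~\eqref{eq:criterion}.
\end{proof}

\section{Untying the companions of a satellite}\label{sec:untie}

The aim of this section is Proposition~\ref{prop:halving}, which halves the number of strands of a companion and adds clasps to the pattern. We begin with a way to compare two braids: if every pair of strands turns faster in the first than in the second, then linear interpolation produces only crossing changes of the desired sign.

\begin{lemma}\label{lem:compare}
Let $S$ be a finite set with a permutation $\tau$. For $s\in S$, let $u_s,v_s\colon\R\to\C$ be smooth, with $u_s(\theta+1)=u_{\tau(s)}(\theta)$ and $v_s(\theta+1)=v_{\tau(s)}(\theta)$. For all $s\neq t$, assume that $u_s-u_t$ has no zero and that one of the following holds:
\begin{itemize}
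\item $v_s=v_t$;
\item $v_s-v_t$ has no zero, and the argument of $w=(u_s-u_t)/(v_s-v_t)$ has positive derivative wherever $w$ is a negative real number.
\end{itemize}
Let $\beta_y$ be the loop $\{u_s(\theta)+yv_s(\theta)\}_{s\in S}$, $0\leq\theta\leq1$. Then $\beta_0\gtrsim\beta_Y$ for large $Y>0$. If the path $\eta\colon y\mapsto\{u_s(0)+yv_s(0)\}_{s\in S}$, $0\leq y\leq Y$, is free of collisions, then more precisely $\beta_0\succeq\eta\beta_Y\eta^{-1}$.
\end{lemma}

\begin{proof}
The points with labels $s$ and $t$ can meet only in the second case, where their difference is $(v_s-v_t)(w(\theta)+y)$. It has no zero for $y=0$ or for large $y$. At a zero, $w$ is negative real, so $\operatorname{Im}w'<0$. The Jacobian determinant of $(\theta,y)\mapsto w(\theta)+y$ there is $-\operatorname{Im}w'>0$. Hence the zeros in $[0,1]\times[0,Y]$ are nondegenerate, positive and finite in number. After a shift of $\theta$, which does not affect conjugacy classes, we may assume that none has $\theta\in\Z$.

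Perturb the points slightly in the interior of the rectangle, so that different pairs collide at different parameters. A small counterclockwise circle around a collision then represents a conjugate of $\sigma_1^2$. The boundary loop $\beta_0\eta\beta_Y^{-1}\eta^{-1}$ is a product of such conjugates.
\end{proof}

\begin{remark}\label{rem:circles}
Suppose that $u_s=A_s+B_se^{2\pi\ii\theta}$ with real $A_s$ and $B_s$, that these points never collide, and that the $v_s$ are constants in $\ii\R$. Then Lemma~\ref{lem:compare} applies in its precise form. Indeed, a difference $A+Be^{2\pi\ii\theta}$ has $|A|\neq|B|$. If $|A|>|B|$ it is never imaginary, and if $|A|<|B|$ its argument has positive derivative. Along $\eta$ the real parts stay distinct.
\end{remark}

For $\beta\in B_M$, let $\beta^{(n)}\in B_{Mn}$ be obtained by replacing each strand in a diagram of $\beta$ with $n$ parallel strands. For $\gamma\in B_n$, the \emph{satellite} with companion $\beta$ and pattern $\gamma$ is
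\[
\beta[\gamma]=\beta^{(n)}\gamma\in B_{Mn}.
\]
We have $(\alpha[\beta])[\gamma]=\alpha[\beta[\gamma]]$ and $F_{Mn}=F_M^{(n)}F_n^{\oplus M}$.

If $\beta$ is a knot braid, then patterns can be slid along its closure. That is, $\beta^{(n)}(\gamma_1\oplus\cdots\oplus\gamma_M)\sim\beta[\gamma]$, where $\gamma$ is the product of the $\gamma_i$ in the order in which the closure meets them. It follows that the conjugacy class of $\beta[\gamma]$ depends only on those of $\beta$ and $\gamma$. Since $(\sigma_1^2)^{(n)}\succeq1$ by Lemma~\ref{lem:positive}(i), we obtain, for knot braids,
\begin{equation}\label{eq:monotone}
\beta\gtrsim\beta'\ \text{ and }\ \gamma\gtrsim\gamma'\quad\Longrightarrow\quad\beta[\gamma]\gtrsim\beta'[\gamma'].
\end{equation}

The next lemma is the braid version of the familiar deformation $z\mapsto(z^{Mn},z^b+yz^{hn})$ of a parametrized cusp.

\begin{lemma}\label{lem:cable}
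Let $M,n,b,h$ be positive integers with $\gcd(b,Mn)=\gcd(h,M)=1$ and $hn\leq b$. Then $\delta_{Mn}^b\gtrsim\delta_M^h[\delta_n^b]$.
\end{lemma}

\begin{proof}
If $hn=b$, then $n=1$ and there is nothing to prove. Otherwise, for $s\in\Z/Mn$, put
\[
u_s(\theta)=e^{2\pi\ii b(s+\theta)/(Mn)},\qquad v_s(\theta)=e^{2\pi\ii h(s+\theta)/M}.
\]
For $s\neq t$, the difference $u_s-u_t$ turns with angular velocity $2\pi b/(Mn)$. The difference $v_s-v_t$ vanishes identically if $s\equiv t\pmod M$, and otherwise turns with the smaller velocity $2\pi h/M$. So Lemma~\ref{lem:compare} applies, and $\beta_0\sim\delta_{Mn}^b$.

For large $Y$, the points form $M$ distant regular $n$-gons whose centres trace out $\delta_M^h$. During the $M$ units of time in which a centre returns to its starting point, its polygon rotates by $2\pi b/n$. Hence $\beta_Y\sim\delta_M^h[\delta_n^b]$.
\end{proof}

For positive integers $p$ and $q$, the \emph{clasp} $D_{p,q}\in B_{p+q}$ is obtained from $\sigma_1^2$ by replacing the first strand with $p$ parallel strands and the second with $q$. It commutes with $B_p\times B_q$, and
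\begin{equation}\label{eq:clasp}
F_{p+q}=D_{p,q}\,(F_p\oplus F_q).
\end{equation}
The obvious way of untying a companion $\sigma_1^{2l+1}$ is to delete $l$ cabled squares. One can do better and save a clasp from each of them.

\begin{lemma}\label{lem:untie}
Let $P,Q\geq1$, $R=P+Q$ and $l\geq0$. Every knot braid $\beta\in B_R$ satisfies
\[
\sigma_1^{2l+1}[\beta]\red F_RD_{P,Q}^l\,\beta.
\]
\end{lemma}

\begin{proof}
For a word $w$ in $B_4$, let $w^*\in B_{2R}$ be obtained by replacing the strands starting at positions $1,2,3,4$ with $P,Q,P,Q$ parallel strands. With $\omega=\sigma_2\sigma_1\sigma_3\sigma_2$, we have $\sigma_1^{2l+1}[\beta]=(\omega^{2l+1})^*\beta$. Deleting three squares from
\[
\omega^2=\sigma_2\sigma_1\sigma_3\sigma_2\sigma_2\sigma_3\sigma_1\sigma_2
\]
leaves $\sigma_2^2$. A cabled square is positive and pure, so
\[
(\omega^{2l+1})^*\beta\succeq(\sigma_2^{2l}\omega)^*\beta.
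\]

Now close up the last two strands of $\sigma_2^{2l}\omega=\sigma_2^{2l+1}\sigma_1\sigma_3\sigma_2$, keeping the blackboard framing. Closing the fourth strand turns the letter $\sigma_3$ into a positive curl and leaves
\[
\sigma_2^{2l+1}\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1^{2l+1}.
\]
Closing the third strand turns the remaining $\sigma_2$ into a second positive curl. The resulting tangle is $\sigma_1^{2l+2}$ with one curl on each strand. After cabling, a positive curl is a positive full twist. Therefore $(\sigma_2^{2l}\omega)^*\beta$ has the same closure as
\[
D_{P,Q}^{l+1}(F_P\oplus F_Q)\beta=F_RD_{P,Q}^l\beta.
\]
For both braids, $\slk$ is $2lPQ+R^2-2R$ plus the exponent sum of $\beta$.
\end{proof}

The saved clasp involves all $R$ strands, so it would obstruct a second application of Lemma~\ref{lem:untie}. We cut it into narrow clasps, which can be stored in the innermost pattern.

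\begin{lemma}\label{lem:split}
For all positive integers $M,p,q$, we have $D_{Mp,Mq}\gtrsim D_{p,q}^{\oplus M}$.
\end{lemma}

\begin{proof}
For $1\leq s\leq M(p+q)$, put $c_s=0$ if $s\leq Mp$ and $c_s=1$ otherwise. For small $\varepsilon>0$, the points $u_s=\varepsilon s+c_se^{2\pi\ii\theta}$ trace out $D_{Mp,Mq}$. Divide the labels into $M$ groups, each containing $p$ labels with $c_s=0$ and $q$ labels with $c_s=1$. Put $v_s=k\ii$ on the $k$-th group. For large $Y$, the groups of $\beta_Y$ are far apart and each traces out $D_{p,q}$. Remark~\ref{rem:circles} gives the claim.
\end{proof}

\begin{prop}\label{prop:halving}
Let $n=p+q$ and $D=D_{p,q}$, and let $\gamma\in B_n$ be a knot braid. Let $M\geq1$ be a power of two, $h$ an odd integer, and $l\geq0$ an integer with $(2l+1)M\leq h$. Then
\[
\delta_{2M}^h[\gamma]\red\delta_M^{h+M}[F_n^MD^{lM}\gamma].
\]
\end{prop}

For $M=1$ the companion on the right is the trivial $1$-braid, and the satellite is just its pattern.

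\begin{proof}
Put $\beta=\delta_M^h[\gamma]$. By Lemma~\ref{lem:split} there is $g\in B_{Mn}$ with $D_{Mp,Mq}\succeq gD^{\oplus M}g^{-1}$. Lemma~\ref{lem:cable} gives $\delta_{2M}^h\gtrsim\sigma_1^{2l+1}[\delta_M^h]$. Using~\eqref{eq:monotone} and then Lemma~\ref{lem:untie}, we find
\[
\delta_{2M}^h[\gamma]\gtrsim\sigma_1^{2l+1}[g\beta g^{-1}]\red F_{Mn}D_{Mp,Mq}^l\,g\beta g^{-1}\gtrsim F_{Mn}(D^l)^{\oplus M}\beta.
\]
The last braid equals $(F_M\delta_M^h)^{(n)}(F_nD^l)^{\oplus M}\gamma$. Sliding the $M$ copies of $F_nD^l$ together conjugates it to $\delta_M^{h+M}[F_n^MD^{lM}\gamma]$.
\end{proof}

When $n=2$, a clasp is already a full twist, and nothing more is needed.

\begin{example}
Lemma~\ref{lem:cable}, followed by Proposition~\ref{prop:halving} with $(M,l)=(2,1)$ and with $(M,l)=(1,4)$, gives
\[
\delta_8^{15}\gtrsim\delta_4^7[\sigma_1^{15}]\red\sigma_1^9[\sigma_1^{23}]\red\sigma_1^{33}.
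\]
The values of $\slk$ are $97$, $91$, $55$ and $31$, so $3+18+12=33$ crossing changes are used. This equals $u(T(8,15))-u(T(2,33))=49-16$. Thus $T(2,33)\leq_GT(8,15)$, an adjacency with $m>2b$.
\end{example}

\section{Lorenz braids and proofs of Theorems~\ref{thm:log} and~\ref{thm:precise}}\label{sec:lorenz}

Call a cyclic word $c\colon\Z/n\to\{0,1\}$ \emph{$r$-separating} if the $n$ subwords $(c_s,\dots,c_{s+r-1})$ are pairwise distinct. Yoeli~\cite{Yoeli} proved that an $r$-separating word of length $n$ exists whenever $1\leq n\leq2^r$; see also Lempel~\cite{Lempel}. For $n=2^r$ these are the de Bruijn sequences.

Such a word splits the full twist into $r$ commuting factors, one for each digit. The first factor is a clasp. We show that pushing a factor through the Lorenz braid of the word turns it into the next one.

\begin{lemma}\label{lem:lorenz}
Let $c$ be an $r$-separating word of length $n\geq2$ with $p$ zeros and $q$ ones, and put $D=D_{p,q}$. There is a knot braid $L\in B_n$ with the following properties.
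\begin{enumerate}[(i)]
\item The braids $L$ and $DL^{-1}$ are positive.
\item If the first $p$ positions are marked $0$ and the others $1$, then the cycle of $L$ spells $c$ backwards.
\item $XD^rL\gtrsim XF_nL$ for every $X$ in the group generated by $D$, $F_p\oplus1$ and $1\oplus F_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi=(\xi_0,\dots,\xi_{r-1})\in(S^1)^r$ and $s\in\Z/n$, put
\[
P_s(\xi)=\sum_{k=0}^{r-1}4^{-k}c_{s+k}\xi_k.
\]
These $n$ points are distinct, since the first term in which two of the sums differ outweighs all later terms. For $\xi=\mathbf1=(1,\dots,1)$ they are real. Let $D_k\in B_n$ be the braid obtained by turning $\xi_k$ once counterclockwise. The $D_k$ commute. Turning all coordinates together is a rigid rotation, so
\begin{equation}\label{eq:digits}
D_0D_1\cdots D_{r-1}=F_n.
\end{equation}
The points with $c_s=0$ stay within distance $\frac13$ of $0$, and the others within distance $\frac13$ of $\xi_0$. Hence $D_0=D$, and $D_k\in B_p\times B_q$ for $k\geq1$.

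For $z\in\C$, consider the points
\[
Q_s(\xi,z)=P_{s+1}(\xi)+zc_s.
\]
They can collide only if $|z|<\frac43$, and for $\xi=\mathbf1$ only if moreover $z$ is real. At $z=0$ they form the configuration $\{P_s(\xi)\}$. At $z=4$ we have
\[
\tfrac14Q_s(\xi,4)=P_s(1,\xi_0,\dots,\xi_{r-2})+4^{-r}c_{s+r}\xi_{r-1},
\]
and shrinking the last term to zero causes no collision. So, for $k\leq r-2$, a turn of $\xi_k$ represents $D_k$ at $z=0$ and $D_{k+1}$ at $z=4$.

Define $L$ by fixing $\xi=\mathbf1$ and moving $z$ from $0$ to $4$ through the lower half-plane. The points with $c_s=1$ move to the right and pass below the others, so $L$ is positive. It takes the position of $P_{s+1}(\mathbf1)$ to that of $P_s(\mathbf1)$. Thus it is a knot braid and satisfies (ii).

The clasp $D$ is obtained by moving $z$ counterclockwise around the circle $|z|=4$. Consequently, $DL^{-1}$ is obtained by moving $z$ leftward from $4$ to $-4$ through the upper half-plane, and then rightward to $0$ through the lower half-plane. All crossings of this motion are positive, which completes (i).

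Let $k\leq r-2$. Apply Remark~\ref{rem:circles} to $u_s=P_{s+1}(\xi)$, where $\xi_k=e^{2\pi\ii\theta}$ and the other coordinates are $1$, and to $v_s=-\ii c_s$. This moves $z$ from $0$ to $-\ii Y$. Continue from there to $z=4$ through the part of the lower half-plane where $|z|\geq4$. No collisions occur in this region, so we obtain
\[
D_kL\succeq LD_{k+1}.
\]
If $X'$ commutes with all of $D_0,\dots,D_{r-1}$, it follows that
\[
X'D_kL\succeq X'LD_{k+1}\sim X'D_{k+1}L.
\]
The braid $X$ in (iii) commutes with all $D_k$. Starting from $XD_0^rL$, we may therefore raise the indices of the $r$ factors one step at a time, until we reach $XD_0D_1\cdots D_{r-1}L$. By~\eqref{eq:digits} this is $XF_nL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
The case $j=0$ is covered by~\eqref{eq:feller}, so let $j\geq1$. Choose an $r$-separating word of length $n$, and take $D$ and $L$ from Lemma~\ref{lem:lorenz}. Put
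\[
N=2^jn\leq a\quad\text{and}\quad t=\left\lfloor\frac b{2n}\right\rfloor\geq2^{j-1}.
\]
The number $2nt-1$ is coprime to $N$, and~\eqref{eq:feller} gives $T(N,2nt-1)\leq_GT(a,b)$.

We first pass to a satellite. Since $DL^{-1}$ is a positive knot braid, Lemma~\ref{lem:positive}(ii) gives $DL^{-1}\gtrsim\delta_n$. Inverting and multiplying by $F_n^{2t}$, we get $\delta_n^{2nt-1}\gtrsim F_n^{2t}D^{-1}L$. By Lemma~\ref{lem:cable} and~\eqref{eq:monotone},
\[
\delta_N^{2nt-1}\gtrsim\delta_{2^j}^{2t-1}[\delta_n^{2nt-1}]\gtrsim\delta_{2^j}^{2t-1}[F_n^{2t}D^{-1}L].
\]

Next we apply Proposition~\ref{prop:halving} for $i=j,j-1,\dots,1$, with
\[
M_i=2^{i-1}\quad\text{and}\quad h_i=2t-1+2^j-2^i.
\]
Here $h_i$ is odd, $h_i\geq M_i$, and $h_i+M_i=h_{i-1}$. Let $l_i\geq0$ be the largest integer with $(2l_i+1)M_i\leq h_i$, and put $E=\sum_{i=1}^jl_iM_i$. As $\sum_iM_i=2^j-1$, the result of the $j$ steps is
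\begin{equation}\label{eq:collected}
\delta_N^{2nt-1}\red F_n^{2t+2^j-1}D^{E-1}L.
\end{equation}
Maximality of $l_i$ means that $(2l_i+3)M_i\geq h_i+1$, that is,
\[
l_iM_i\geq t+2^{j-1}-5\cdot2^{i-2}.
\]
Summing over $i$ and using that $E$ is an integer, we find
\begin{equation}\label{eq:E}
E\geq jt+(j-5)2^{j-1}+3.
\end{equation}

Now we convert the clasps. We claim that
\[
D^{E-1}L\gtrsim F_n^{\lceil E/r\rceil-1}L\gtrsim F_n^{\lceil E/r\rceil-1}\delta_n.
\]
The second inequality is Lemma~\ref{lem:positive}(ii). For $E\geq1$, the first follows by applying Lemma~\ref{lem:lorenz}(iii) exactly $\lfloor(E-1)/r\rfloor=\lceil E/r\rceil-1$ times and discarding the remaining clasps. For $E=0$, it follows from $F_n\succeq D$; see~\eqref{eq:clasp}. In view of~\eqref{eq:collected} and~\eqref{eq:criterion}, we have proved that
\[
T(n,m_0)\leq_GT(a,b),\qquad\text{where }m_0=n\left(2t+2^j-2+\lceil E/r\rceil\right)+1.
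\]

It remains to estimate $m_0$. From~\eqref{eq:E} and $2t>b/n-2$, we obtain
\[
m_0>\left(1+\frac j{2r}\right)b+n\varepsilon_j,\qquad\varepsilon_j=2^j-4+\frac{(j-5)2^{j-1}+3-j}{r}.
\]
For $j=1,2,3,4$, the number $\varepsilon_j$ equals $-2-\frac2r$, $-\frac5r$, $4-\frac8r$ and $12-\frac9r$, respectively. For $j\geq5$ it is at least $2^j-4-j$. So $\varepsilon_j\geq-5$ in all cases, and $\varepsilon_j>0$ for $j\geq4$. The hypothesis therefore gives $m\leq m_0$, and $T(n,m)\leq_GT(n,m_0)$ by~\eqref{eq:feller}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
If $a\leq n^3$, then $m\leq b$ and~\eqref{eq:feller} applies. So assume that $a>n^3$.

Suppose that $a\geq16n$, so that $j\geq4$. We have $2r+j\geq r+j+1>\log_2a$. Also $2r\leq3\log_2n$; this is checked directly for $n=2,3$ and follows from $r<\log_2n+1$ for $n\geq4$. Hence
\[
1+\frac j{2r}=\frac{2r+j}{2r}\geq\frac13\log_na,
\]
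and Theorem~\ref{thm:precise} applies.

If $n^3<a<16n$, then either $n=2$ and $m\leq\frac53b$, or $n=3$ and $m\leq\frac43b$. In both cases $m(1-\frac1n)\leq\frac89b\leq b(1-\frac1a)$, and we conclude by~\eqref{eq:linear}.
\end{proof}

\section{Asymptotic bounds for fixed braid indices}\label{sec:asymptotics}

Fix $2\leq n\leq a$. For $b$ coprime to $a$, let $m(b)$ be the largest $m$ with $T(n,m)\leq_GT(a,b)$. Feller~\cite[Section~5]{Feller} introduced the number
\[
\underline c(n,a)=\liminf_{b\to\infty}\frac{m(b)}b
\]
and showed that it lies between $1$ and $a/n$. Transitivity gives
\begin{equation}\label{eq:supermult}
\underline c(n,a)\geq\underline c(n,n')\,\underline c(n',a)\qquad\text{for }n\leq n'\leq a.
\end{equation}
The families of~\cite{BLSS} yield $\underline c(n,n+1)\geq n^2/(n^2-1)$, and hence
\[
\underline c(n,a)\geq c_0(n,a):=\frac{n(a-1)}{(n-1)a},
\]
which is also the bound provided by~\eqref{eq:linear}. Note that $c_0(n,a)<2$. In contrast, Theorem~\ref{thm:precise} has the following consequence.

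\begin{corollary}\label{cor:c}
For $2\leq n\leq a$, we have
\[
\underline c(n,a)\geq1+\frac{\lfloor\log_2(a/n)\rfloor}{2\lceil\log_2n\rceil}.
\]
In particular, $\underline c(2,2^k)\geq\frac{k+1}2$, and for every $n$ we have $\underline c(n,a)\to\infty$ as $a\to\infty$.\qed
\end{corollary}

For instance, $\underline c(2,8)\geq2$ and $\underline c(4,8)\geq\frac54$, whereas $c_0(2,8)=\frac74$ and $c_0(4,8)=\frac76$.

\begin{remark}
The bound $\underline c(2,4)\geq\frac53$ is announced without proof in~\cite{Feller}, and we do not recover it. Combined with~\cite{BLSS}, it would give $\underline c(2,a)\geq\frac{20(a-1)}{9a}$ for $a\geq4$. This is still bounded, and at $a=8$ it is already weaker than Corollary~\ref{cor:c}.
\end{remark}

Corollary~\ref{cor:c} says nothing new for $a<2n$. However, Lemma~\ref{lem:lorenz} produces a gain as soon as two strands are given up.

\begin{prop}
For $n\geq3$, we have
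\[
\underline c(n,n+2)\geq c_0(n,n+2)\left(1+\frac1{(n+1)(n-1)^2}\right).
\]
Consequently, $\underline c(n,a)>c_0(n,a)$ for all $n\geq2$ and $a\geq\max\{n+2,5\}$.
\end{prop}

\begin{proof}
The second statement follows from the first by~\eqref{eq:supermult}, since $c_0$ satisfies~\eqref{eq:supermult} with equality.

Let $k$ be a large multiple of $n(n-1)^2$. Define integers $e$ and $x$ by
\[
(n-1)e=k\quad\text{and}\quad nx+2e=(n+1)k.
\]
Then $x\geq k$, because $2e\leq k$. We have $F_{n+2}^k\delta_{n+2}=C(\lambda)$ with $\lambda_i=k(n+2-i)$. Likewise $F_{n+1}^{x+e}F_{n-1}^{-e}\delta_{n+1}=C(\mu)$, where
\[
\mu_i=(x+e)(n+1-i)-e\max\{n-1-i,0\}\leq x(n+1-i)+2e\leq\lambda_i.
\]
Write $F=F_{n+1}$, $\delta=\delta_{n+1}$ and $D=D_{n-1,2}$. Proposition~\ref{prop:lattice}(i) and~\eqref{eq:clasp} give
\[
F_{n+2}^k\delta_{n+2}\red F^xD^e\sigma_n^{2e}\delta.
\]

The cyclic word consisting of $n-1$ zeros followed by two ones is $(n-1)$-separating. Let $L$ be the braid that Lemma~\ref{lem:lorenz} associates with it. By part (ii) of that lemma, there is $g\in B_{n-1}\times B_2$ such that $gLg^{-1}$ and $\delta$ induce the same permutation. By Lemma~\ref{lem:positive}(iii), there is a constant $d$, depending only on $n$, with $F^d\delta\succeq gLg^{-1}\succeq F^{-d}\delta$. The braid $g$ commutes with $D$ and $\sigma_n$. Putting $y=x+\frac e{n-1}-2d$ and using Lemma~\ref{lem:lorenz}(iii), we get
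\[
F^xD^e\sigma_n^{2e}\delta\gtrsim F^{x-d}D^e\sigma_n^{2e}L\gtrsim F^{y+d}\sigma_n^{2e}L\gtrsim F^y\sigma_n^{2e}\delta\sim F^y\sigma_1^{2e}\delta.
\]
The last braid is $C(\nu)$, with $\nu_1=ny+e$ and $\nu_i=y(n+1-i)$ for $i\geq2$.

Let $l=\lfloor\nu_1/(n-1)\rfloor$. For large $k$ we have $(n-2)e\leq y$, which implies $(n-2)l\leq(n-1)y$. Hence $l(n-i)\leq\nu_i$ for all $1\leq i<n$, and Proposition~\ref{prop:lattice}(i) gives $C(\nu)\red F_n^l\delta_n$. Altogether, $T(n,nl+1)\leq_GT(n+2,(n+2)k+1)$, where
\[
(n-1)l=ny+e+O(1)=\left(n+1+\frac1{(n-1)^2}\right)k+O(1).
\]
The admissible values of $k$ have bounded gaps, and $m(b)$ is nondecreasing by~\eqref{eq:feller}. Letting $k\to\infty$ proves the first statement.
\end{proof}

\begin{thebibliography}{CGHM24}

\bibitem[Baa10]{Baader10}
S.~Baader, \emph{Unknotting sequences for torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 111--116.

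\bibitem[Baa12]{Baader12}
S.~Baader, \emph{Scissor equivalence for torus links}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1068--1078.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BL16]{BL}
M.~Borodzik and C.~Livingston, \emph{Semigroups, $d$-invariants and deformations of cuspidal singular points of plane curves}, J. Lond. Math. Soc. \textbf{93} (2016), 439--463.

\bibitem[BLSS20]{BLSS}
T.~H. Bell, D.~C. Luo, L.~Seaton and S.~P. Serra, \emph{Gordian adjacency for positive braid knots}, Rose-Hulman Undergrad. Math. J. (2020), arXiv:1910.02933.

\bibitem[BW83]{BW}
J.~S. Birman and R.~F. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology \textbf{22} (1983), 47--82.

\bibitem[CGHM24]{CGHM}
C.~Caprau, N.~Gonz\'alez, M.~Hogancamp and M.~Mazin, \emph{Khovanov-Rozansky homology of Coxeter knots and Schr\"oder polynomials for paths under any line}, arXiv:2407.18123.

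\bibitem[Fel14]{Feller}
P.~Feller, \emph{Gordian adjacency for torus knots}, Algebr. Geom. Topol. \textbf{14} (2014), 769--793.

\bibitem[FP19]{FP}
P.~Feller and J.~Park, \emph{Genus one cobordisms between torus knots}, arXiv:1910.01672.

\bibitem[GL23]{GL}
P.~Galashin and T.~Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem[GP93]{GP}
M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem[KM93]{KM}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993), 773--826.

\bibitem[Lem71]{Lempel}
A.~Lempel, \emph{$m$-ary closed sequences}, J. Combin. Theory Ser. A \textbf{10} (1971), 253--258.

\bibitem[Yoe62]{Yoeli}
M.~Yoeli, \emph{Binary ring sequences}, Amer. Math. Monthly \textbf{69} (1962), 852--855.

\end{thebibliography}

\end{document}
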